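\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\title[Contracting automorphisms of surface singularities]{Contracting automorphisms of normal surface singularities: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Favre and Ruggiero: a normal surface singularity with a contracting automorphism is weighted homogeneous and, unless it is a cyclic quotient, an iterate of the automorphism belongs to the $\C^*$-action.
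The proof consists in linearizing the automorphism and examining a single orbit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A singularity that carries a self-map with strong dynamical properties tends to be of a very special type. For normal surface singularities, results of this kind were obtained by Wahl~\cite{Wah90} for finite non-invertible maps, and by Camacho, Movasati and Sc\'ardua~\cite{CMS09} for $\C^*$-actions with a dicritical fixed point. The case of a contracting automorphism was settled by Favre and Ruggiero~\cite{FR14}, and our purpose is to give an elementary proof of their theorem.

An automorphism $f$ of a germ $(Y,0)$ is \emph{contracting} if it is defined on an open neighborhood $U$ of $0$ such that $f(U)\Subset U$ and $\bigcap_{k\ge0}f^k(U)=\{0\}$.

\smallskip

Two families of examples enter the statement. Given positive integers $w_1,\dots,w_d$, set
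$$f_t(x_1,\dots,x_d)=(t^{w_1}x_1,\dots,t^{w_d}x_d),\qquad t\in\C^*.$$
A singularity is \emph{weighted homogeneous} if it can be defined in some $(\C^d,0)$ by polynomials that are homogeneous for such a system of weights. Each $f_t$ with $|t|<1$ then restricts to a contracting automorphism.

A \emph{cyclic quotient singularity} is the quotient of $(\C^2,0)$ by the group generated by
\begin{equation}\label{eq:gamma}
\gamma(u,v)=(\zeta u,\zeta^qv),
\end{equation}
where $\zeta$ is a primitive $m$-th root of unity and $\gcd(m,q)=1$. We allow $m=1$. The algebra of invariant polynomials is graded by the degree, so these singularities are weighted homogeneous. They have many more contracting automorphisms than the maps $f_t$. One is induced by $(u,v)\mapsto(u/2,v/3)$.

\begin{letthm}[Favre--Ruggiero]\label{thm:main}
Let $f$ be a contracting automorphism of a complex normal surface singularity $(Y,0)$. Then $(Y,0)$ is weighted homogeneous. If it is not a cyclic quotient singularity, the weighted homogeneous embedding can be chosen so that $f^N=f_t$ for some $N\ge1$ and some $0<|t|<1$.
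\end{letthm}

The original proof takes place on a resolution of $Y$. It uses a plurisubharmonic Green function to show that the dual graph is star-shaped, and then the stable foliation to identify a neighborhood of the central curve with an orbibundle.

The first assertion is now known in every dimension. Ornea and Verbitsky linearize a contraction by applying the Riesz--Schauder theory to the operator $f^*$ \cite{OV22a}, and find a $\C^*$-action in the Zariski closure of the group that it generates \cite{OV22b,OV26}. Morvan~\cite{Mor24} extends $f$ to a contraction of an ambient space, and studies the ideals that are invariant under a Poincar\'e--Dulac normal form. For vector fields, Machado and Seade~\cite{MS26} have a short argument that combines a compact operator, a formal grading and Artin approximation. As far as we know, the only proof of the second assertion is the original one.

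\smallskip

Our proof of both assertions goes as follows. We first embed $Y$ so that $f$ becomes linear (Proposition~\ref{prop:linear}). By Krull's theorem, $Y$ is then algebraic (Proposition~\ref{prop:ideal}). Finally we restrict the polynomial functions on $Y$ to one orbit of an iterate of $f$. The resulting sequences form an algebra spanned by monomials $k\mapsto k^j\lambda^k$ (Proposition~\ref{prop:orbit}). If this algebra has dimension one, the iterate is of the form $f_t$. If it has dimension two, it is the coordinate ring of $Y$, which is therefore a cyclic quotient.

No resolution, invariant manifold, normal form, algebraic group or approximation theorem is involved. The only analytic tools are the theorems of Montel and Riesz recalled in Section~\ref{sec:linear}.

\smallskip

Several of the ideas have earlier sources. The linearization by a compact operator is that of \cite[Theorem~3.1]{OV22a}. We shorten it by applying Riesz's theorem once, to a well-chosen polynomial in $f^*$, which avoids both Stein theory and the density of generalized eigenfunctions invoked there. A related use of the Fredholm alternative occurs in~\cite{MS26}. Proposition~\ref{prop:ideal} is the linear case of \cite[Theorem~4.1]{Mor24}, and its proof is a standard argument on weight components, see~\cite{MS26}. The principle behind Proposition~\ref{prop:orbit}, that the Zariski closure of a cyclic matrix group has toric components, appears in the work of Galuppi and Stanojkovski~\cite{GS20}. Our contribution is to observe that it yields the dichotomy of Theorem~\ref{thm:main} at once, treating Jordan blocks and multiplicatively independent eigenvalues together. The case of a Jordan block could also be approached through the classification of $\C^*$-surfaces with an additive group action~\cite{FZ05}, which we do not need.

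\smallskip

The proof of Theorem~\ref{thm:main} ends in Section~\ref{sec:main}. In the appendix we show that the finer list of normal forms given in \cite[Theorem~7.5]{FR14} follows from it.

\section{Linearization}\label{sec:linear}

In this section $(Y,0)$ is a reduced germ of positive dimension, $\frm$ is the maximal ideal of $\cO_{Y,0}$, and $f$ is a contracting automorphism, with $U$ as in the introduction.

Set $K=\overline{f(U)}$. The compact sets $f^k(K)$ decrease and their intersection is $\{0\}$. Since $f^{k+1}(U)\subset f^k(K)$, we get
\begin{equation}\label{eq:uniform}
f^k\longrightarrow 0\quad\text{uniformly on }U.
\end{equation}

\subsection{Two classical theorems}

\emph{Montel's theorem} states that a bounded sequence of holomorphic functions on a reduced complex space has a subsequence converging locally uniformly to a holomorphic function, see \cite[Chapter~V]{GR65}. On a normal surface this follows from the smooth case by Riemann's extension theorem and the maximum principle.

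\emph{Riesz's theorem} \cite[(11.3.3)]{Die60} concerns an operator $P$ on a complex Banach space $B$ that is the sum of a nonzero scalar and a compact operator. It states that, for some $r\ge1$, the space $\ker P^r$ is finite dimensional and
$$B=\ker P^r\oplus P^r(B).$$

\subsection{A linear model}

By a \emph{linear contraction} we mean an element of $\GL(d,\C)$ whose eigenvalues all have modulus $<1$.

\begin{prop}\label{prop:linear}
There is an embedding $(Y,0)\subset(\C^d,0)$ in which $f$ is the restriction of a linear contraction $F$, and $Y$ lies in no hyperplane.
\end{prop}

\begin{proof}
Let $B$ be the Banach space of bounded holomorphic functions on $U$ that vanish at $0$, and set $T\phi=\phi\circ f$. By Montel's theorem, a bounded sequence in $B$ has a subsequence converging uniformly on $K$. Hence $T\colon B\to B$ is compact.

The natural map $J\colon B\to\frm/\frm^2$ satisfies $J\circ T=f^*\circ J$. It is onto: if some germs $\phi_i$ generate $\frm$, then so do the $\phi_i\circ f^k$, and these belong to $B$ for large $k$ by~\eqref{eq:uniform}.

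Let $\chi$ be the characteristic polynomial of $f^*$ on $\frm/\frm^2$. As $f$ is an automorphism, $\chi(0)\neq0$. So Riesz's theorem applies to $\chi(T)$ and gives
$$B=E\oplus\chi(T)^r(B),$$
where $E=\ker\chi(T)^r$ is finite dimensional and $T$-invariant. By the Cayley--Hamilton theorem, $J$ vanishes on the second summand. Therefore $J(E)=\frm/\frm^2$. A basis $x=(x_1,\dots,x_d)$ of $E$ thus generates $\frm$, and defines an embedding of $(Y,0)$ in $(\C^d,0)$. Since $T(E)\subset E$, we have $x\circ f=F\circ x$ for a matrix $F$ with the same eigenvalues as $T|_E$.

These eigenvalues are roots of $\chi$, hence nonzero. If $T\phi=\lambda\phi$ with $\phi\neq0$, then $\lambda^k\phi=\phi\circ f^k$ tends to $0$ by~\eqref{eq:uniform}, so $|\lambda|<1$. Finally, if $\phi\in E$ vanishes near $0$, then $T^k\phi=0$ for large $k$, and $\phi=0$ because $T|_E$ is invertible. So $Y$ lies in no hyperplane.
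\end{proof}

\section{Algebraic equations}\label{sec:equations}

Let $F$ be a linear contraction of $\C^d$. We use Jordan coordinates, so that for each $i$ either
$$x_i\circ F=\lambda_ix_i,\qquad\text{or}\qquad x_i\circ F=\lambda_ix_i+x_{i-1}\ \text{ and }\ \lambda_{i-1}=\lambda_i.$$
For $\lambda\in\C^*$, let $R_\lambda$ be the span of the monomials $x_1^{a_1}\cdots x_d^{a_d}$ such that $\lambda_1^{a_1}\cdots\lambda_d^{a_d}=\lambda$. It is finite dimensional since all $|\lambda_i|<1$. The diagonal part of $F$ acts on $R_\lambda$ as the scalar $\lambda$ and commutes with the unipotent part. Hence $F^*$ preserves $R_\lambda$, with $\lambda$ as its only eigenvalue.

\begin{prop}\label{prop:ideal}
Every $F^*$-invariant ideal $I\subset\C\{x\}$ is generated by finitely many polynomials, each belonging to some $R_\lambda$.
\end{prop}

\begin{proof}
Let $\frn$ be the maximal ideal of $\C\{x\}$. Take $\phi\in I$, and group its monomials to write $\phi=\sum_\lambda\phi_\lambda$ with $\phi_\lambda\in R_\lambda$. In the finite dimensional space $\C\{x\}/\frn^k$, the images of the $R_\lambda$ are the generalized eigenspaces of $F^*$. The image of $I$ is invariant, so it is the sum of its intersections with them. Thus $\phi_\lambda\in I+\frn^k$ for all $k$, and $\phi_\lambda\in I$ by Krull's intersection theorem.

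Let $I'\subset I$ be the ideal generated by all the $\phi_\lambda$, for $\phi\in I$. Then $I\subset I'+\frn^k$ for all $k$, so $I=I'$ by Krull's theorem again. Finitely many generators suffice since $\C\{x\}$ is noetherian.
\end{proof}

\begin{cor}\label{cor:algebraic}
An $F$-invariant normal germ $(Y,0)\subset(\C^d,0)$ is the germ at $0$ of an irreducible normal affine variety $Z\subset\C^d$ such that $F(Z)=Z$.
\end{cor}

\begin{proof}
Let $I$ be the ideal of $(Y,0)$. It is prime, so $I\cap\C[x]$ defines an irreducible $F$-invariant variety $Z$. By Proposition~\ref{prop:ideal}, $I\cap\C[x]$ generates $I$, so $(Z,0)=(Y,0)$. The algebraic local ring of $Z$ at $0$ is normal, because the normal ring $\cO_{Y,0}$ is faithfully flat over it. The normal locus of $Z$ is thus an $F$-invariant neighborhood of $0$. It is all of $Z$, since every orbit tends to $0$.
\end{proof}

\begin{rmk}
Although we do not need it, the first assertion of Theorem~\ref{thm:main} now follows in every dimension. Consider the equations $\sum a_iw_i=0$, for all $a\in\Z^d$ such that $\prod\lambda_i^{a_i}=1$. They have integer coefficients and the positive solution $w_i=-\log|\lambda_i|$, hence they have a solution in positive integers. For these weights, which are chosen as in~\cite{MS26}, each $R_\lambda$ consists of weighted homogeneous polynomials.
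\end{rmk}

\section{Geometry of an orbit}\label{sec:orbit}

We keep the notation of Section~\ref{sec:equations}, and write $\Lambda$ for the subgroup of $\C^*$ generated by $\lambda_1,\dots,\lambda_d$.

For $s=(\lambda,j)\in\C^*\times\N$, let $e_s$ be the sequence $(k^j\lambda^k)_{k\ge0}$. We regard $\C^*\times\N$ as a submonoid of the group $\C^*\times\Z$, so that $e_se_{s'}=e_{ss'}$.

\begin{lem}\label{lem:shift}
The sequences $e_s$ are linearly independent. Every shift-invariant subspace $W$ of their span is spanned by the $e_s$ that it contains.
\end{lem}

\begin{proof}
Let $\tau$ be the shift and $P$ a polynomial. The operator $\tau-\lambda$ sends $P(k)\lambda^k$ to $\lambda\big(P(k+1)-P(k)\big)\lambda^k$, lowering the degree by exactly one. So the spaces $\C[k]\lambda^k$ consist of generalized eigenvectors of $\tau$ for distinct eigenvalues. Hence their sum is direct, and $W$ is the sum of its intersections with them. If $P(k)\lambda^k\in W$ and $\deg P=j$, then this sequence and its successive images under $\tau-\lambda$ span $e_{(\lambda,0)},\dots,e_{(\lambda,j)}$.
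\end{proof}

In particular, for a submonoid $S$ of $\C^*\times\N$, the sequences $e_s$ with $s\in S$ form a basis of the monoid algebra $\C[S]$.

\begin{prop}\label{prop:orbit}
Let $Z\subset\C^d$ be an irreducible $F$-invariant affine variety lying in no hyperplane, and let $A$ be its coordinate ring. There are a monoid $S$, generated by a finite subset $\Sigma$ of $\{\lambda_1,\dots,\lambda_d\}\times\N$, and a surjective homomorphism $\rho\colon A\to\C[S]$, such that:
\begin{enumerate}
\item[(a)] each $\rho(x_i)$ is a linear combination of the $e_s$ with $s\in\Sigma$;
\item[(b)] the group generated by $S$ is $\Lambda\times\{0\}$ if $F$ is diagonal, and $\Lambda\times\Z$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
Since $Z$ is irreducible and lies in no hyperplane, it contains a point $p$ whose coordinates $p_i$ are all nonzero. For $\phi\in A$, set
$$\rho(\phi)=\big(\phi(F^k(p))\big)_{k\ge0}.$$
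Then $\rho(x_i)\in\C[k]\lambda_i^k$, and the span $W$ of $\rho(x_1),\dots,\rho(x_d)$ is shift-invariant. By Lemma~\ref{lem:shift}, $W$ has a basis $(e_s)_{s\in\Sigma}$, where $\Sigma=\{s: e_s\in W\}$. The algebra $\rho(A)$ is generated by $W$, so it equals $\C[S]$, and (a) holds.

If $x_i$ is the first coordinate of a Jordan block, then $\rho(x_i)$ is the sequence $p_i\lambda_i^k$, so $(\lambda_i,0)\in\Sigma$. This proves (b) when $F$ is diagonal. If the block has size at least two, then $\rho(x_{i+1})$ is the sequence $(p_{i+1}+kp_i/\lambda_i)\lambda_i^k$, so $(\lambda_i,1)\in\Sigma$ as well. This proves (b) in the remaining case.
\end{proof}

\section{The Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:linear} and Corollary~\ref{cor:algebraic}, we may assume that $f$ is the restriction of a linear contraction $F$, and that $(Y,0)$ is the germ of an irreducible normal affine surface $Z\subset\C^d$ that is $F$-invariant and lies in no hyperplane.

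The group $\Lambda$ is finitely generated. Let $N$ be the order of its torsion subgroup. After replacing $F$ by $F^N$, we may assume that $\Lambda$ is torsion-free. Choose Jordan coordinates for this new map, and let $\rho\colon A\to\C[S]$ be given by Proposition~\ref{prop:orbit}.

The group $M$ generated by $S$ is a nonzero lattice, and $\C[S]$ is a domain whose dimension is the rank of $M$. Since $\rho$ is onto and $\dim A=2$, this rank is $1$ or $2$.

\medskip

\noindent{\bf Case 1.} Suppose that $M$ has rank $1$.

The group $\Lambda$ is infinite, so Proposition~\ref{prop:orbit}(b) shows that $F$ is diagonal and $\Lambda$ is cyclic. Let $t$ be its generator of modulus $<1$. Then $\lambda_i=t^{w_i}$ for some positive integers $w_i$, that is, $F=f_t$. The space $R_{t^n}$ consists of the weighted homogeneous polynomials of degree $n$, and the other $R_\lambda$ are zero. So $(Y,0)$ is weighted homogeneous by Proposition~\ref{prop:ideal}, and the original map satisfies $f^N=f_t$.

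\medskip

\noindent{\bf Case 2.} Suppose that $M$ has rank $2$.

Then $\rho$ is a surjection between affine domains of the same dimension, hence an isomorphism $A\simeq\C[S]$. We conclude by the usual description of affine toric surfaces \cite[\S2.2]{Ful93}, which we spell out.

Let $\sigma\subset M\otimes\R$ be the cone spanned by $\Sigma$. Each element of $\sigma\cap M$ has a positive power in $S$, so $S=\sigma\cap M$ because $A$ is normal. The cone is strictly convex, since the linear form $(\lambda,j)\mapsto\log|\lambda|$ is negative on $\Sigma$. Hence $\sigma=\{\ell_1\ge0,\ \ell_2\ge0\}$ for two independent surjective homomorphisms $\ell_1,\ell_2\colon M\to\Z$.

The pair $(\ell_1,\ell_2)$ identifies $M$ with a subgroup of finite index $m$ in $\Z^2$, and $S$ with $M\cap\N^2$. As $\ell_1$ and $\ell_2$ are onto, each of the two basis vectors of $\Z^2$ generates $\Z^2/M$. Thus
$$M=\{(a,b)\in\Z^2:\ a+qb\equiv0\bmod m\}$$
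for some $q$ prime to $m$. This says that $A$ is the algebra of polynomials in $\C[u,v]$ invariant under the map $\gamma$ of~\eqref{eq:gamma}, so $Z\simeq\C^2/\langle\gamma\rangle$. By Proposition~\ref{prop:orbit}(a), the $x_i$ are combinations of nonconstant monomials, so the origin of $\C^2$ is sent to $0\in Z$. Therefore $(Y,0)$ is a cyclic quotient singularity. In particular it is weighted homogeneous.
\end{proof}

\appendix

\section{Normal forms}

We derive here the classification of \cite[Theorem~7.5]{FR14}, which describes $f$ itself rather than an iterate. Nothing in this appendix is used above.

\begin{thm}
Let $f$ be a contracting automorphism of a complex normal surface singularity $(Y,0)$. Up to isomorphism, one of the following holds.
\begin{enumerate}
\item We have $(Y,0)=(\C^2,0)/\langle\gamma\rangle$ with $\gamma$ as in~\eqref{eq:gamma}, and $f$ is induced by one of the maps
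\begin{enumerate}
\item $(\alpha u,\beta v)$, where $0<|\beta|\le|\alpha|<1$;
\item $(\alpha u,\alpha^rv+u^r)$, where $0<|\alpha|<1$, $r\ge1$ and $q\equiv r\bmod m$;
\item $(\beta v,\alpha u)$, where $0<|\alpha\beta|<1$ and $q^2\equiv1\bmod m$.
\end{enumerate}
\item There are a line bundle $L$ of negative degree on a compact Riemann surface and a finite group $G$ acting on $L$, such that $Y$ is the quotient by $G$ of the cone obtained by contracting the zero section. The map $f$ is induced by an automorphism $\Phi$ of $L$ commuting with every element of $G$. Both $G$ and $\Phi$ map fibers linearly to fibers, and an iterate of $\Phi$ is the multiplication by a constant of modulus $<1$.
\end{enumerate}
\end{thm}

\begin{proof}
\noindent{\bf Case 1.} Suppose that $(Y,0)=(\C^2,0)/\Gamma$ is a cyclic quotient, with $\Gamma=\langle\gamma\rangle$.

The group $\Gamma$ acts freely on a punctured ball, which is simply connected. So $f$ lifts, by Hartogs' theorem, to an automorphism $g$ of $(\C^2,0)$ that normalizes $\Gamma$. By~\eqref{eq:uniform}, the iterates of $g$ tend to $0$ uniformly near $0$. The Poincar\'e--Dulac theorem \cite{Ste57,RR88} gives coordinates, in which $\gamma$ need not be linear, such that
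$$g(u,v)=(\alpha u,\beta v+\eps u^r),\quad 0<|\beta|\le|\alpha|<1,\quad \eps\in\{0,1\},\quad \eps(\beta-\alpha^r)=0.$$
As $\Gamma$ is finite, $\gamma$ commutes with $g^n$ for some $n\ge1$. Then $\gamma^*$ preserves the generalized eigenspaces of $(g^n)^*$. Each of these is the span of the monomials $u^av^b$ with a given value of $(\alpha^a\beta^b)^n$.

Assume first that $|\alpha|=|\beta|$. Then $g$ and $\gamma$ are both linear. If $\gamma$ is a homothety, we get (a), or (b) with $r=1$. Otherwise we diagonalize $\gamma$, and $g$ permutes the two axes. If it preserves each of them, we get (a). If it exchanges them, then $g\gamma g^{-1}=(\zeta^qu,\zeta v)$ belongs to $\Gamma$, so $q^2\equiv1\bmod m$ and we get (c).

Assume now that $|\beta|<|\alpha|$. Then $\gamma^*u\in\C u$, and $\gamma^*v\in\C v+\C u^l$ for some $l\ge2$. The differentials of $g$ and $\gamma$ at $0$ are diagonal. So the commutator of $g$ and $\gamma$ is an element of $\Gamma$ tangent to the identity, and is trivial. We may therefore take $n=1$, and $u^l$ can occur only if $\beta=\alpha^l$. Since $\gamma$ has finite order, replacing $v$ by a suitable $v+cu^l$ makes it diagonal, and this does not change the expression of $g$. As $\Gamma$ acts freely outside $0$, the map $\gamma$ has the form~\eqref{eq:gamma}. If $\eps=0$, we get (a). If $\eps=1$, the commutation gives $\zeta^r=\zeta^q$, and we get (b).

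\medskip

\noindent{\bf Case 2.} Suppose that $(Y,0)$ is not a cyclic quotient.

By Section~\ref{sec:main}, $Y$ is the germ of an irreducible normal surface $Z\subset\C^d$ invariant under all the weighted homotheties, and $f$ is the restriction of a linear map $F$ with $F^N=f_t$. After a linear change of coordinates within each weight space, $F$ is diagonal.

We use the classical covering of $Z$ by a homogeneous cone, see~\cite{OW71}. The map $\pi(y)=(y_1^{w_1},\dots,y_d^{w_d})$ is the quotient of $\C^d$ by a finite diagonal group $H$. The set $\pi^{-1}(Z)$ is invariant under homotheties. Choose an irreducible component $Z'$ that is mapped onto $Z$, and let $G\subset H$ be its stabilizer. Since $\pi^{-1}(Z)=H\cdot Z'$, all other components are translates of $Z'$. Any diagonal lift of $F$ permutes them. Composing with an element of $H$, we get a diagonal lift $\Phi$ that preserves $Z'$, and it commutes with every element of $G$. Its entries $\nu_i$ satisfy $(\nu_i^N/t)^{w_i}=1$, so an iterate of $\Phi$ is a contracting homothety.

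Let $L$ be the pull-back of the tautological bundle to the normalization of the projective curve defined by $Z'$. It has negative degree, and $G$ and $\Phi$ act on it. The natural map $L\to Z'$ is proper and birational, and contracts only the zero section. So the cone $\widetilde Z$ obtained by contracting this section is the normalization of $Z'$. A general point of $Z'$ lies on no other component of $\pi^{-1}(Z)$, so its $H$-orbit meets $Z'$ exactly in its $G$-orbit. Hence the finite map $\widetilde Z/G\to Z$ is birational. It is an isomorphism because $Z$ is normal, and we get (2).
\end{proof}

\end{document}
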